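\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\sK}{\mathscr K}
\newcommand{\sB}{\mathscr B}
\newcommand{\sD}{\mathscr D}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sfs}{\mathsf s}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cvP}{\stackrel{\IP}{\longrightarrow}}

\title{Pathwise renormalization of the Kardar--Parisi--Zhang equation in $d\geq3$, up to and including the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Kardar--Parisi--Zhang equation in dimension $d\ge3$ with spatially mollified white noise. Comets, Cosco and Mukherjee approximated its solution at a fixed space-time point by stationary functionals of the noise and a heat-equation term. For non-flat data they needed the coupling to lie in the $L^2$ region. We prove the approximation for every coupling $\beta\le\beta_c$, the critical one included, and this range is exact. The approximation holds as a function of space and time, in the parabolic H\"older norm of every order $\alpha<1$. It also holds simultaneously over initial data, which may be measures and may depend on the noise. It comes from a factorization of the fundamental solution that is uniform in both endpoints and fails for $\alpha=1$.
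\end{abstract}

\section{Introduction and main results.}

\subsection{The regularized KPZ equation.}

Fix $d\ge3$ and let $\xi$ be a space-time white noise on $\R\times\R^d$. The KPZ equation
$\partial_th=\frac12\Delta h+\frac12|\nabla h|^2+\xi$
has no direct meaning in these dimensions, so one smooths the noise in space and weakens it. Let $\phi\ge0$ be smooth and radial, supported in $B(0,\frac12)$, with integral one. Put $V=\phi\star\phi$, $\phi_\e=\e^{-d}\phi(\cdot/\e)$ and $\xi_\e=\phi_\e\star\xi$. For $\beta>0$ we study
\begin{equation}\label{eq:KPZ}
\partial_th_\e=\tfrac12\Delta h_\e+\tfrac12|\nabla h_\e|^2-\tfrac12\beta^2V(0)\e^{-2}+\beta\e^{\frac{d-2}2}\xi_\e .
\end{equation}
The function $u_\e=e^{h_\e}$ solves the It\^o equation $\partial_tu_\e=\frac12\Delta u_\e+\beta\e^{(d-2)/2}u_\e\xi_\e$. Let $G_\e(s,y;t,x)$ be its fundamental solution. For a nonnegative measure $u_0$, the solution of \eqref{eq:KPZ} with $e^{h_\e(0,\cdot)}=u_0$ is
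\begin{equation}\label{eq:sol}
h_\e(t,x)=\log\int G_\e(0,y;t,x)\,u_0(\mathrm dy).
\end{equation}
This formula is pathwise, and we also use it when $u_0$ depends on $\xi$.

Comets, Cosco and Mukherjee \cite[Theorem 1.1]{CCM} described $h_\e(t,x)$ as $\e\to0$, for one fixed point $(t,x)$ and one fixed initial condition. They treated flat data for $\beta$ below the critical value $\beta_c$. They treated the droplet, and continuous data bounded from above, for $\beta$ below the second moment threshold $\beta_{L^2}$. Our aim is to find the exact range of $\beta$ in which their description holds, and to remove the need to fix the point and the initial condition.

\subsection{Main results.}

For a continuous path $W$ and $s<t$, let
\[
\Phi_{s,t}(W)=\exp\Big\{\beta\int_s^t\!\!\int_{\R^d}\phi(W_r-z)\,\xi(r,z)\dd r\dd z-\tfrac12\beta^2V(0)(t-s)\Big\}.
\]
Averaging over a Brownian motion started at $0$ gives the polymer partition function $\sZ_T=E_0[\Phi_{0,T}]$. It is a continuous positive martingale, with limit $\sZ_\infty$. We say that \emph{weak disorder} holds if $\IP(\sZ_\infty>0)>0$. By \cite{MSZ}, there is $\beta_c\in(0,\infty)$ such that weak disorder holds for $\beta<\beta_c$ and fails for $\beta>\beta_c$. Theorem \ref{th:crit} below shows that it holds at $\beta_c$.

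In weak disorder $\sZ_\infty>0$ almost surely, and we write $\fh(\xi)=\log\sZ_\infty$. We evaluate $\fh$ on the rescaled noise, read backward or forward in time:
\[
\fh_\e^-(t,x)=\fh\big(\e^{\frac{d+2}2}\xi(t-\e^2\cdot,\,x+\e\,\cdot)\big),\qquad
\fh_\e^+(s,y)=\fh\big(\e^{\frac{d+2}2}\xi(s+\e^2\cdot,\,y+\e\,\cdot)\big).
\]
At each point these variables have the law of $\log\sZ_\infty$. We will see that both fields have continuous versions, and we always use those.

Let $\rho_t$ be the heat kernel of $\frac12\Delta$. The norm $\|f\|_{C^\alpha(Q)}$ is the supremum norm on $Q$ plus the $\alpha$-H\"older seminorm for the parabolic distance, in which a time increment counts as $|t-t'|^{1/2}$. Fix $\tau>1$ and $0<\gamma<\frac1{2\tau}$, and put $Q=[\tau^{-1},\tau]\times B(0,\tau)$. To a measure $u_0$ we associate
\[
u_0^\e(\mathrm dy)=e^{\fh^+_\e(0,y)}\,u_0(\mathrm dy).
\]
For $A\ge1$, let $\mathcal C_A$ be the set of nonnegative measures $m$ with
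$0<\int e^{-\gamma|y|^2}m(\mathrm dy)\le A\,m(B(0,A))<\infty$.

\begin{theorem}\label{th:main}
Let $d\ge3$, $0<\beta\le\beta_c$ and $\alpha\in(0,1)$.
\begin{itemize}
\item \emph{(All initial conditions at once.)} For every $A\ge1$, as $\e\to0$,
\begin{equation}\label{eq:all}
\sup_{u_0:\ u_0^\e\in\mathcal C_A}\big\|h_\e-\fh_\e^--\log(\rho_t\star u_0^\e)\big\|_{C^\alpha(Q)}\cvP0 .
\end{equation}
\item \emph{(A fixed initial condition.)} Let $u_0$ be deterministic with $0<\int e^{-\gamma|y|^2}u_0(\mathrm dy)<\infty$, and put $\overline u(t,x)=\rho_t\star u_0(x)$. Then, with a sum over the atoms of $u_0$,
\begin{equation}\label{eq:fixed}
\Big\|h_\e-\fh^-_\e-\log\Big(\overline u+\sum_yu_0(\{y\})\,\rho_t(x-y)\big(e^{\fh_\e^+(0,y)}-1\big)\Big)\Big\|_{C^\alpha(Q)}\cvP0 .
\end{equation}
\end{itemize}
\end{theorem}

The three statements of \cite[Theorem 1.1]{CCM} follow by evaluating \eqref{eq:fixed} at one point. For flat data it says that $h_\e-\fh^-_\e\to0$. For any $u_0$ without atoms it says that $h_\e-\fh_\e^-\to\log\overline u$. For the droplet $u_0=\delta_{x_0}$ it says that $h_\e-\fh^-_\e-\fh^+_\e(0,x_0)\to\log\rho_t(x-x_0)$. In each case the convergence now takes place in $C^\alpha(Q)$, although $h_\e$ and $\fh_\e^-$ oscillate on the scale $\e$.

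The supremum in \eqref{eq:all} is inside the probability, so $u_0$ may be chosen after the noise is revealed. It covers all nonzero finite measures supported in $B(0,A)$. By Lemma \ref{lem:mom}(iii), for $A$ large and with probability tending to one, it also covers all measurable initial heights with $|h_0(y)|\le A_0(1+|y|)$, where $A_0$ is given.

Theorem \ref{th:main} is a consequence of a statement about the fundamental solution. Define
\begin{equation}\label{eq:R}
R_\e(s,y;t,x)=\log G_\e(s,y;t,x)-\log\rho_{t-s}(x-y)-\fh^+_\e(s,y)-\fh^-_\e(t,x),
\end{equation}
and $Q_D=\{(s,y;t,x):\ |s|,|t|\le\tau,\ t-s\ge\tau^{-1},\ |x|,|y|\le D\}$.

\begin{theorem}\label{th:kernel}
Let $d\ge3$, $0<\beta\le\beta_c$ and $\alpha\in(0,1)$.
\begin{itemize}
\item \emph{(Local convergence.)} For all $D,m\ge1$, $\E\|R_\e\|^m_{C^\alpha(Q_D)}\to0$ as $\e\to0$.
\item \emph{(Global bounds.)} For every $\eta>0$, with probability tending to one,
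\begin{equation}\label{eq:global}
\sup_{Q_D}|R_\e|\le\eta D^2\quad\text{and}\quad\|R_\e\|_{C^\alpha(Q_D)}\le\eta\,e^{\eta D^2}\qquad\text{for all }D\ge1 .
\end{equation}
\item \emph{(Optimality of the exponent.)} The H\"older seminorm of order $1$ of $R_\e$ on $Q_2$ does not tend to $0$ in probability.
\end{itemize}
\end{theorem}

Our last result settles the critical point and shows that the range of $\beta$ cannot be enlarged.

\begin{theorem}\label{th:crit}
Let $d\ge3$. Weak disorder holds if and only if $\beta\le\beta_c$. For $\beta>\beta_c$ there are $c,C>0$ such that the solution with flat data satisfies $\E\,e^{h_\e(t,x)/2}\le Ce^{-ct/\e^2}$.
\end{theorem}

\subsection{Literature remarks and discussion.}

At fixed endpoints, \eqref{eq:R} is the local limit theorem for directed polymers. In the $L^2$ region it is due to Sinai \cite{Sinai} and Vargas \cite{Vargas}; see \cite{CCM,CNN} for the present model. Cosco, Nakajima and Nakashima \cite{CNN} also proved the law of large numbers for $u_\e$ throughout weak disorder. For a semi-discrete model at small $\beta$, Hurth, Khanin and Navarro Lameda \cite{HKN} allow endpoints at any sub-ballistic scale.

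On the lattice, Junk \cite{J2} went beyond the $L^2$ region. The closest work to ours is that of Junk and Lacoin \cite{JL3}, who prove the lattice local limit theorem in $L^p$, at deterministic endpoints, for all $\beta\le\beta_c$. Proposition \ref{prop:LLT} is the continuum counterpart of their theorem, and we regard it as an input. It uses a recursion over doubling times, as they do. Its treatment of a path functional, uniformly in the functional, is in the spirit of \cite{Lacoin}.

The main new point is the passage from fixed endpoints to all endpoints. A union bound does not achieve this. The number of microscopically distinct endpoints is a power of $1/\e$, while Proposition \ref{prop:LLT} gives no rate, and on the lattice the critical partition function has moments only of order less than $1+2/d$ \cite{JL2}. We show instead that two polymers forget their starting points at nearly the Brownian rate, with moments of \emph{every} order (Lemma \ref{lem:contract}). This is possible because the distance we use to compare them is unchanged when either partition function is multiplied by a constant. Turning a qualitative limit theorem into H\"older estimates, one scale at a time, is an idea from homogenization \cite{AL}.

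The lattice version of Theorem \ref{th:crit} is due to Junk and Lacoin \cite{JL1,JL2}. Section \ref{sec:exp} adapts their strategy and uses a computation of Carmona and Hu \cite{CH}. That strategy needs $\beta>\beta_{L^2}$. The inequality $\beta_{L^2}<\beta_c$ is stated in \cite{CCM}, but we know a proof only on the lattice \cite{BT,BS1,BS2}. We therefore prove weak disorder at the second moment threshold in Section \ref{sec:L2}. There we use Birkner's criterion \cite{Birkner}, and a change of measure with coarse graining as in \cite{GLT,BT,BS2}.

The moment bounds of Section \ref{sec:mom} are essentially known \cite{J1,BLM}. We include short proofs, using Ehrhard's inequality as in \cite{PV}. We do not obtain a rate of convergence, nor almost sure convergence as $\e\to0$.

\section{Proof of Theorems \ref{th:main} and \ref{th:kernel}.}

In this section we assume weak disorder. By Theorem \ref{th:crit}, proved in Section \ref{sec:crit}, this covers all $\beta\le\beta_c$. Constants $c,C$ may depend on $d,\phi,\beta$ and on fixed exponents. They do not depend on times, points, initial measures or $\e$.

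We work in microscopic variables. Let $\sB(s,y;t,x)$ be the average of $\Phi_{s,t}$ over the Brownian bridge from $(s,y)$ to $(t,x)$, and put
\[
\sK(s,y;t,x)=\rho_{t-s}(x-y)\,\sB(s,y;t,x),\qquad \sZ_{s,t}(\nu)=\iint\nu(\mathrm dy)\,\sK(s,y;t,x)\dd x .
\]
We write $\sZ_{s,t}(y)$ when $\nu=\delta_y$, and $\sZ^*_{s,t}(x)=\int\sK(s,y;t,x)\dd y$. The martingale limits are
\[
H(s,y)=\lim_{t\to\infty}\sZ_{s,t}(y),\qquad H^*(t,x)=\lim_{s\to-\infty}\sZ^*_{s,t}(x).
\]

We use the following standard facts (see \cite[Chapter 6]{Kunita} for the Feynman--Kac formula). The kernel $\sK$ has a continuous and strictly positive version on $\{s<t\}$. It satisfies the Chapman--Kolmogorov equation, and it is independent over disjoint time intervals. The law of the noise is invariant under translations, rotations, time reversal and the shears $\xi(r,z)\mapsto\xi(r,z+rv)$. Time reversal exchanges $H$ and $H^*$. A shear preserves the $\sigma$-field of each time interval and changes the slope of a bridge. In particular the law of $\sB(s,y;t,x)$ depends only on $t-s$.

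By Brownian scaling, $R_\e(s,y;t,x)$ equals $R(s/\e^2,y/\e;t/\e^2,x/\e)$ computed in the rescaled noise, where
\[
R(s,y;t,x)=\log\sB(s,y;t,x)-\log H(s,y)-\log H^*(t,x).
\]

\subsection{Moment bounds.}\label{sec:mom}

\begin{lemma}\label{lem:tail}
Let $X$ be the average of $\Phi_{s,t}$ with respect to a probability measure on paths. If $\IP(X>c)\ge c$ for some $c\in(0,1)$, then $\IP(\log X\le-\theta)\le Ce^{-\theta^2/C}$ for all $\theta>0$, where $C$ depends only on $c$.
\end{lemma}

\begin{proof}
Let $X_n$ be the conditional expectation of $X$ given the first $n$ coordinates of $\xi$ in an orthonormal basis. Then $X_n\to X$ almost surely, and $\log X_n$ is a convex function of these coordinates. Let $\mathcal N$ be the standard normal distribution function. Ehrhard's inequality \cite{Ehrhard} implies that $\theta\mapsto\mathcal N^{-1}(\IP(\log X_n\le\theta))$ is concave.

For large $n$ this function is at most $\mathcal N^{-1}(1-c/2)$ at $\log c$. By Markov's inequality it is at least $\mathcal N^{-1}(1-c/4)$ at $\log(4/c)$. To the left of $\log c$ it therefore lies below a line of positive slope that depends only on $c$. Now let $n\to\infty$.
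\end{proof}

\begin{lemma}\label{lem:mom}
\begin{itemize}
\item[(i)] There is $p\in(1,2)$ such that $\sZ_T\to\sZ_\infty$ in $L^p$. Moreover $\sup_T\E\sZ_T^{-m}<\infty$ for all $m\ge1$.
\item[(ii)] For $s<t$ and $y\in\R^d$, almost surely $H(s,y)=\int\sK(s,y;t,x)H(t,x)\dd x$.
\item[(iii)] Let $\nu_n$ be probability measures with $\nu_n^{\otimes2}(|y-y'|\le r)\to0$ for every $r$. Then $\int H(0,y)\,\nu_n(\mathrm dy)\to1$ in $L^1$, and likewise for $H^*$.
\end{itemize}
\end{lemma}

\begin{proof}
By Fatou's lemma, $\sZ_\infty\ge\int\sK(0,0;t,x)H(t,x)\dd x$. Hence $\E[\sZ_\infty\mid\mathcal F_t]\ge\sZ_t\,\E\sZ_\infty$, where $\mathcal F_t$ is generated by the noise up to time $t$. So $(\sZ_t)$ is uniformly integrable and $\E\sZ_\infty=1$. The first inequality is then an equality, which proves (ii). Uniform integrability also gives $\IP(\sZ_T>c)\ge c$ for some $c>0$ and all $T$, so Lemma \ref{lem:tail} gives the negative moments.

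Let $\sigma_u$ be the hitting time of $u>1$ by $\sZ$, and let $\chi(v)=\sup_T\E(\sZ_T-v)^+$. We have $u\IP(\sigma_u<\infty)=\E[\sZ_\infty;\sigma_u<\infty]$, which is at most $\frac12$ if $u$ is large. After $\sigma_u$, the process $\sZ/u$ is an average of translates of a fresh partition function. Jensen's inequality therefore gives
\[
\chi(uv)\le u\IP(\sigma_u<\infty)\,\chi(v)\le\tfrac12\chi(v),\qquad v\ge1 .
\]
Thus $\chi(u^k)\le2^{-k}$, and $(\sZ_T)$ is bounded in $L^p$ for some $p\in(1,2)$.

For (iii), replace $H(0,y)$ by $\sZ_{0,m}(y)$, at a cost $\|\sZ_\infty-\sZ_m\|_1$. The covariance of $\sZ_{0,m}(y)$ and $\sZ_{0,m}(y')$ is bounded, and tends to $0$ as $|y-y'|\to\infty$. Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\subsection{Factorization at fixed endpoints.}

\begin{prop}\label{prop:LLT}
We have $\sup_T\|\sB(0,0;T,0)\|_p<\infty$, and for every $A>0$,
\begin{equation}\label{eq:LLT}
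\lim_{m\to\infty}\limsup_{T\to\infty}\sup_{|x|\le A\sqrt T}\E\big|\sB(0,0;T,x)-\sZ_m\,\sZ^*_{T-m,T}(x)\big|=0 .
\end{equation}
\end{prop}

\begin{proof}
Write $|||\cdot|||$ for the norm of $L^p(\IP\otimes\mathrm dx)$. Write $\E_I$ for the operation of integrating out the noise in the time interval $I$.

\paragraph{Step 1:} For deterministic $f$ let $\sK f(x)=\int f(y)\sK(0,y;T,x)\dd y$. We claim that there are $\delta_m\to0$ such that, for $T>m$,
\begin{equation}\label{eq:op}
|||\sK f-\E_{[0,T-m]}\sK f|||\le\delta_m\|f\|_p,\qquad|||\E_{[0,T-m]}\sK f|||\le C\|\rho_{T-m}\star f\|_p .
\end{equation}
Put $N_r(x)=E_0[\Phi_{0,r}(W)f(x+W_T)]$. By time reversal and translation, for each $x$ the pair $(\sK f(x),\E_{[0,T-m]}\sK f(x))$ has the law of $(N_T(x),N_m(x))$. Minkowski's inequality gives $\|N_m\|_{L^p(\mathrm dx)}\le\sZ_m\|\rho_{T-m}\star f\|_p$, which proves the second bound.

In the same way $\|N_r\|_{L^1(\mathrm dx)}\le\sZ_r\|f\|_1$. So $f\mapsto N_T-N_m$ maps $L^1$ into $L^p(\IP;L^1)$ with norm at most $C$. If $f\in L^2$, then $N$ is a continuous martingale with values in $L^2(\mathrm dx)$. Its quadratic variation grows at rate
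\[
\beta^2\int\big\|E_0[\Phi_{0,r}\,\phi(W_r-z)f(\cdot+W_T)]\big\|_2^2\dd z\le\|f\|_2^2\,\frac{\mathrm d\langle\sZ\rangle_r}{\mathrm dr}.
\]
By the Burkholder--Davis--Gundy inequalities, the same map sends $L^2$ into $L^p(\IP;L^2)$ with norm at most $C\|\sZ_\infty-\sZ_m\|_p$. The Riesz--Thorin theorem for mixed norms \cite{BP} now gives the first bound in \eqref{eq:op}.

\paragraph{Step 2:} Let $M(T)=\|\sB(0,0;T,0)\|_p$. This function is locally bounded, and shear invariance gives $|||\sK(0,0;T,\cdot)|||=M(T)\|\rho_T\|_p$. Apply \eqref{eq:op} on $[T,2T]$, conditionally on $\mathcal F_T$, with $f=\sK(0,0;T,\cdot)$. Since $\|\rho_{T-m}\star f\|_p\le\sZ_T\|\rho_{T-m}\|_p$, we obtain
\[
M(2T)\le C+2^{d/2}\delta_mM(T),\qquad T\ge2m .
\]
Choosing $m$ with $2^{d/2}\delta_m\le\frac12$ shows that $M$ is bounded.

\paragraph{Step 3:} Let $\sB=\sB(0,0;2T,x)$. The norm $\|\sB-\E_{[T,2T-m]}\sB\|_p$ does not depend on $x$, so by \eqref{eq:op} and Step 2 it is at most $C\delta_m$. By time reversal the same holds for the interval $[m,T]$. The two conditional expectations are commuting contractions, so
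\[
\|\sB-\E_{[m,2T-m]}\sB\|_p\le C\delta_m .
\]
Now $\E_{[m,2T-m]}\sB$ is the bridge average of $\Phi_{0,m}\Phi_{2T-m,2T}$. As $T\to\infty$ with $|x|=O(\sqrt T)$, the two end pieces of the bridge approach independent Brownian paths in total variation. Since $\E[\Phi_{0,m}\Phi_{2T-m,2T}]=1$ for every path, this proves \eqref{eq:LLT}.
\end{proof}

We record three consequences. First, $R_\e\to0$ in probability at each point of $Q_D$.

Second, Lemma \ref{lem:tail} now applies to $\sB$ over long time intervals. Over bounded intervals, Jensen's inequality bounds the negative moments of $\sB$ directly. Let $X$ be any of $\sB$, $H$, $H^*$, or $\sZ_{s,t}(\nu)$ or $\int H(t,y)\nu(\mathrm dy)$ with $\nu$ a probability measure. Then
\begin{equation}\label{eq:mom}
\|X\|_p\le C,\qquad\E X^{-m}\le C_m\quad\text{for all }m\ge1 .
\end{equation}
In particular $\IP(|R|>\theta)\le Ce^{-\theta/3}$ at every point.

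Third, integrating \eqref{eq:LLT} against $\rho_T$ gives, as $T\to\infty$,
\begin{equation}\label{eq:endpoint}
\int\Big|\frac{\sK(0,0;T,x)}{\sZ_T}-\rho_T(x)H^*(T,x)\Big|\dd x\cvP0 .
\end{equation}

\subsection{Forgetting the starting point.}

Fix $q\ge2$. For $u,v\ge0$ put
\[
\Psi(u,v)=\frac{|u-v|^q}{(u+v)^{q-1}},\qquad\Psi(0,0)=0 .
\]
This function is convex, homogeneous of degree one, $2q$-Lipschitz in each variable, and at most $u+v$. In particular $\Psi(\int f,\int f')\le\int\Psi(f,f')$.

Consider a time interval $[s,s+\ell]$ and abbreviate $\sZ=\sZ_{s,s+\ell}$. For a probability measure $\nu$ let
\[
\mu^\nu(x)=\frac{\int\nu(\mathrm dy)\,\sK(s,y;s+\ell,x)}{\sZ(\nu)},\qquad\hat\nu(\mathrm dy)=\frac{\sZ(y)}{\sZ(\nu)}\,\nu(\mathrm dy).
\]
With $\mu^y=\mu^{\delta_y}$ we have $\mu^\nu=\int\hat\nu(\mathrm dy)\,\mu^y$.

By \eqref{eq:mom}, the ratio $\sZ(y)/\sZ(\nu)$ is bounded in $L^{(1+p)/2}$. If $a$ is the conjugate exponent, then for every random variable $X\ge0$,
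\begin{equation}\label{eq:holder}
\E\Big[\frac{\sZ(y)}{\sZ(\nu)}X\Big]\le C\|X\|_a .
\end{equation}
We also have, for all $j,m\ge1$,
\begin{equation}\label{eq:disp}
\Big\|\int|x|^j\mu^y(x)\dd x\Big\|_m\le C\big(|y|^j+\ell^{j/2}\big).
\end{equation}
Indeed, if $Y$ denotes the integral, then $(\E Y^m)^2\le\E[\sZ(y)^{-1}]\,\E[\sZ(y)Y^{2m}]$. By Jensen's inequality the last factor is at most $\int|x|^{2jm}\rho_\ell(x-y)\dd x$.

Put $N=2aq$ and $\sfs(\nu)=(\int|y|^N\nu(\mathrm dy))^{q/N}$. For probability densities $\nu,\nu'$ and $t>0$, define
\[
\sD_t(\nu,\nu')=\int\Psi(\nu(y),\nu'(y))\Big[1+t^{-q/2}\big(|y|^q+\sfs(\nu)+\sfs(\nu')\big)\Big]\dd y .
\]

\begin{lemma}\label{lem:contract}
There are a constant $C$ and a bounded function $\omega$, with $\omega(\ell)\to0$ both as $\ell\to0$ and as $\ell\to\infty$, such that for all $\ell>0$ and all probability densities $\nu,\nu'$ with finite $N$-th moments,
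\[
\E\,\sD_\ell(\mu^\nu,\mu^{\nu'})\le C\int\Psi(\nu(y),\nu'(y))\Big[\omega(\ell)+\ell^{-q/2}\big(|y|^q+\sfs(\nu)+\sfs(\nu')\big)\Big]\dd y .
\]
\end{lemma}

\begin{proof}
Let $w(x)=1+\ell^{-q/2}|x|^q$.

\paragraph{Step 1:} We first treat two point masses. Let $\mathsf d(y,y')=\int\Psi(\mu^y,\mu^{y'})\,w$. We claim that
\begin{equation}\label{eq:twopoint}
\|\mathsf d(y,y')\|_{2a^2}\le C\big[\omega(\ell)+\ell^{-q/2}(|y|^q+|y'|^q)\big].
\end{equation}
We have $\mathsf d(y,y')\le\int(\mu^y+\mu^{y'})w$. So \eqref{eq:disp} proves the claim if $|y|\vee|y'|\ge\sqrt\ell$. In the remaining case it shows that all moments of $\mathsf d(y,y')$ are bounded.

Suppose then that $|y|,|y'|\le\sqrt\ell$. Write $\rho^y=\rho_\ell(\cdot-y)$ and $H^*=H^*(s+\ell,\cdot)$. Since $\Psi$ is homogeneous and Lipschitz,
\[
\mathsf d(y,y')\le\int\Psi(\rho^y,\rho^{y'})H^*w+2q\sum_{z\in\{y,y'\}}\int|\mu^z-\rho^zH^*|\,w .
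\]
As $\ell\to\infty$, the last sum tends to $0$ in probability, uniformly in $y,y'$. This follows from \eqref{eq:endpoint} and the Cauchy--Schwarz inequality, because $\int(\mu^z+\rho^zH^*)w^2$ has bounded mean.

For the first term, $|\log(\rho^y/\rho^{y'})(x)|\le\ell^{-1/2}|y-y'|(1+\ell^{-1/2}|x|)$. Hence
\[
\Psi(\rho^y,\rho^{y'})\,w\le C\ell^{-q/2}|y-y'|^q\rho_{2\ell},
\]
and $\int\rho_{2\ell}H^*\to1$ in probability by Lemma \ref{lem:mom}(iii). Therefore $(\mathsf d(y,y')-2C\ell^{-q/2}|y-y'|^q)^+$ tends to $0$ in probability, uniformly in $y,y'$. As all its moments are bounded, it tends to $0$ in $L^{2a^2}$.

As $\ell\to0$, the same argument applies with $H^*$ replaced by $1$, because $\E(\sB-1)^2\le e^{\beta^2V(0)\ell}-1$. This proves \eqref{eq:twopoint}.

\paragraph{Step 2:} We next prove a pathwise inequality. Since $\int\nu'(y)\sZ(y)(\mu^y-\mu^{\nu'})\dd y=0$, we have
\[
\mu^\nu-\mu^{\nu'}=\int(\nu-\nu')(y)\,\frac{\sZ(y)}{\sZ(\nu)}\,(\mu^y-\mu^{\nu'})\dd y .
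\]
Suppose that $\sZ(\nu)\ge\sZ(\nu')$. Fix $x$, and consider the measure
\[
(\nu+\nu')(y)\,\frac{\sZ(y)}{\sZ(\nu)}\,\big(\mu^y(x)+\mu^{\nu'}(x)\big)\dd y .
\]
Its total mass is $\mu^\nu(x)+\mu^{\nu'}(x)+2\mu^{\nu'}(x)\sZ(\nu')/\sZ(\nu)$, which is at most $3(\mu^\nu(x)+\m^{\nu'}(x))$. H\"older's inequality for this measure gives, at every $x$,
\begin{equation}\label{eq:submult}
\Psi(\mu^\nu,\mu^{\nu'})\le3^{q-1}\int\Psi(\nu(y),\nu'(y))\,\frac{\sZ(y)}{\sZ(\nu)}\,\Psi(\mu^y,\mu^{\nu'})\dd y .
\end{equation}
If $\sZ(\nu)<\sZ(\nu')$, the same holds with $\nu$ and $\nu'$ exchanged. By symmetry it is enough to estimate the right side of \eqref{eq:submult}.

\paragraph{Step 3:} Put
\[
X_y=\int\Psi(\mu^y,\mu^{\nu'})\,w,\qquad\Theta=\ell^{-q/2}\big(\sfs(\mu^\nu)+\sfs(\mu^{\nu'})\big),\qquad\delta=\ell^{-q/2}\big(\sfs(\nu)+\sfs(\nu')\big).
\]
By convexity, $X_y^{2a}\le\int\hat\nu'(\mathrm dy')\,\mathsf d(y,y')^{2a}$. So \eqref{eq:holder} and \eqref{eq:twopoint} give
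\[
\|X_y\|_{2a}\le C\big[\omega(\ell)+\ell^{-q/2}|y|^q+\delta\big].
\]
Similarly $\sfs(\mu^\nu)^{2a}=\int\hat\nu(\mathrm dy)\int|x|^N\mu^y(x)\dd x$, so \eqref{eq:holder} and \eqref{eq:disp} give $\|\Theta\|_{2a}\le C(1+\delta)$.

Integrate \eqref{eq:submult} against $w+\Theta$. Note that $\int\Psi(\mu^y,\mu^{\nu'})\le2\wedge X_y$. By \eqref{eq:holder}, the expectation of the right side is at most
\[
C\int\Psi(\nu(y),\nu'(y))\,\big\|X_y+\Theta\,(2\wedge X_y)\big\|_a\dd y .
\]
If $\delta\ge1$, then $\|\Theta(2\wedge X_y)\|_a\le2\|\Theta\|_a\le C\delta$. If $\delta<1$, the same norm is at most $\|\Theta\|_{2a}\|X_y\|_{2a}\le C\|X_y\|_{2a}$. This proves the lemma.
\end{proof}

\begin{prop}\label{prop:incr}
There is $C_0$, depending only on $\tau$, with the following property. For all $m\ge1$ and $\alpha\in(0,1)$ there is $C$ such that, for all $\e>0$, $D\ge1$ and $\zeta,\zeta'\in Q_D$,
\[
\E|R_\e(\zeta)-R_\e(\zeta')|^m\le Ce^{C_0D^2}\operatorname{dist}(\zeta,\zeta')^{\alpha m}.
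\]
\end{prop}

\begin{proof}
Take $q=4m$, and let $(s,y)$ and $(s',y')$ be two points at parabolic distance $r$. After a translation, $s,s'\in[-r^2,0]$ and $|y|,|y'|\le r$. For $t>0$ let
\[
\nu_t=\frac{\sK(s,y;t,\cdot)}{\sZ_{s,t}(y)},\qquad\nu'_t=\frac{\sK(s',y';t,\cdot)}{\sZ_{s',t}(y')} .
\]

\paragraph{Step 1:} We show that
\begin{equation}\label{eq:forget}
\E\int\Psi(\nu_t,\nu'_t)\le C\,(r/\sqrt t)^{\alpha q},\qquad t\ge r^2 .
\end{equation}
By \eqref{eq:disp}, $\E\sD_t(\nu_t,\nu'_t)\le C$ for all $t\ge r^2$. Let $L>2$ and apply Lemma \ref{lem:contract} on $[t,Lt]$, conditionally on $\mathcal F_t$. Since $\sD_{Lt}\le\sD_{(L-1)t}$, we get
\[
\E\sD_{Lt}(\nu_{Lt},\nu'_{Lt})\le C_1\big[\omega((L-1)t)+(L-1)^{-q/2}\big]\,\E\sD_t(\nu_t,\nu'_t),
\]
where $C_1$ does not depend on $L$. Fix $L$ so large that $2C_1(L-1)^{-q/2}\le L^{-\alpha q/2}$. The factor on the right is then at most $L^{-\alpha q/2}$ for all $t$ outside a compact subset of $(0,\infty)$, and it is always bounded. A geometric sequence of ratio $L$ has a bounded number of terms in that compact set. Iterating from a time in $[r^2,Lr^2]$ proves \eqref{eq:forget}.

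\paragraph{Step 2:} Let $t\ge2r^2$ and $x\in\R^d$. Write $\nu=\nu_{t/2}$ and $\nu'=\nu'_{t/2}$. Let $F$ be either $F_1=\sK(t/2,\cdot\,;t,x)$ or $F_2=H(t/2,\cdot)$; both are independent of $(\nu,\nu')$. Put
\[
\Delta_F=\frac{|\int\nu F-\int\nu'F|}{\int\nu F+\int\nu'F}=\tanh\Big(\frac12\Big|\log\frac{\int\nu F}{\int\nu'F}\Big|\Big).
\]
By convexity, $\Delta_F^q\le\int\Psi(\nu,\nu')F\big/\int\nu F$. Hence, by the Cauchy--Schwarz inequality,
\[
\big(\E\Delta_F^{q/2}\big)^2\le\sup_z\E F(z)\cdot\E\int\Psi(\nu,\nu')\cdot\E\Big[\Big(\int\nu F\Big)^{-1}\Big].
\]
For $F_2$, the first and last factors are bounded, by \eqref{eq:mom}. For $F_1$, the first factor is at most $Ct^{-d/2}$. The last one equals $\E[\sZ_{s,t/2}(y)/\sK(s,y;t,x)]$, which is at most $C/\rho_{t-s}(x-y)$ by \eqref{eq:mom} and H\"older's inequality. In both cases
\[
\E\Delta_F^{q/2}\le C(r/\sqrt t)^{\alpha q/2}e^{|x-y|^2/4t}.
\]
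By Lemma \ref{lem:mom}(ii), $\sK(s,y;t,x)/H(s,y)=\int\nu F_1/\int\nu F_2$, and likewise for $(s',y')$. Therefore
\begin{equation}\label{eq:U}
\E\Big[1\wedge\Big|\log\frac{\sK(s,y;t,x)}{H(s,y)}-\log\frac{\sK(s',y';t,x)}{H(s',y')}\Big|^{2m}\Big]\le C(r/\sqrt t)^{2\alpha m}e^{|x-y|^2/4t}.
\end{equation}

\paragraph{Step 3:} The right side of \eqref{eq:U} is invariant under diffusive scaling, so we may return to macroscopic variables. Let $r=\operatorname{dist}(\zeta,\zeta')$ and $U=R_\e(\zeta)-R_\e(\zeta')$. All moments of $U$ are bounded, so we may assume that $r\le1/(2\tau)$.

Move first $(s,y)$ and then $(t,x)$. Use \eqref{eq:U} for the first move and its time reversal for the second. The term $\log\rho$ changes by at most $CD^2r$. This gives
\[
\E[1\wedge|U|^{2m}]\le Ce^{C_0D^2}r^{2\alpha m}.
\]
Finally, $|U|\le(1\vee|U|)(1\wedge|U|)$, so $\E|U|^m\le C\,(\E[1\wedge|U|^{2m}])^{1/2}$.
\end{proof}

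\subsection{The fundamental solution: Proof of Theorem \ref{th:kernel}.}

\paragraph{Local convergence.} Proposition \ref{prop:incr} holds for all $\tau$, $m$ and $\alpha<1$. By Kolmogorov's criterion, $R_\e$ has a continuous version, and for all $\alpha<1$ and $m\ge1$,
\begin{equation}\label{eq:kolm}
\sup_\e\E\|R_\e\|^m_{C^\alpha(Q_D)}\le Ce^{C_0'D^2}.
\end{equation}
Here $C_0'$ depends only on $\tau$, since powers of $D$ can be absorbed in the exponential. The kernel $G_\e$ is continuous and positive. Fixing one endpoint in \eqref{eq:R} therefore gives continuous versions of $\fh_\e^\pm$.

For $\alpha'>\alpha$, the embedding of $C^{\alpha'}(Q_D)$ in $C^\alpha(Q_D)$ is compact. Since $R_\e\to0$ in probability at each point, \eqref{eq:kolm} gives convergence in $C^\alpha(Q_D)$ in probability, and then in every $L^m$.

\paragraph{Global bounds.} As $\eta$ is arbitrary, it suffices to consider integers $D$, and to prove the first bound in \eqref{eq:global} up to a factor depending only on $d$ and $\alpha$.

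Take $m>C_0'/\eta$ in \eqref{eq:kolm}. Then $\IP(\|R_\e\|_{C^\alpha(Q_D)}>\eta e^{\eta D^2})$ is bounded by a summable sequence in $D$ that does not depend on $\e$. Next choose a net in $Q_D$ of mesh $e^{-\eta D^2/\alpha}$. It has at most $CD^{2d}e^{(2d+4)\eta D^2/\alpha}$ points. Recall that $\IP(|R_\e|>\theta)\le Ce^{-\theta/3}$ at each point. So the probability that $|R_\e|>3(2d+5)\eta D^2/\alpha$ somewhere on the net is also summable in $D$, uniformly in $\e$.

Outside these two events, both bounds hold on $Q_D$. This handles all large $D$. The finitely many remaining values are covered by local convergence.

\paragraph{Optimality of the exponent.} Suppose that the seminorm of order $1$ tends to $0$ in probability. Let $T=\e^{-2}$ and $x=\mathbf e_1/\e$, and define
\[
\pi(\mathrm dz)=\frac{H^*(T-1,x+z)\,\sK(T-1,x+z;T,x)}{H^*(T,x)}\dd z .
\]
This is a random probability measure with finite moments, and its law does not depend on $\e$. The Chapman--Kolmogorov equation reads
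\[
1=\int\frac{\rho_{T-1}(x+z)}{\rho_T(x)}\,e^{R(0,0;T-1,x+z)-R(0,0;T,x)}\,\pi(\mathrm dz).
\]
The part $|z|>\e^{-1/2}$ of this integral is $\sB(0,0;T,x)^{-1}$ times a variable whose mean is the probability that a Brownian bridge moves by more than $\e^{-1/2}$ in its last unit of time. So this part is $o(\e)$ in probability, and so is $\pi(|z|>\e^{-1/2})$. For $|z|\le\e^{-1/2}$, our assumption shows that the integrand is $1-\e z_1+o(\e)(1+|z|^2)$. Hence $\int z_1\pi(\mathrm dz)\to0$ in probability. As its law is fixed, it vanishes almost surely.

Multiply by $H^*(T,x)$ and integrate out the noise in $[T-1,T]$. We find that $\rho_1\star H^*(T-1,\cdot)$ has vanishing derivative at $x$ in the direction $\mathbf e_1$. By translation and rotation invariance this function is constant, and by Lemma \ref{lem:mom}(iii) it equals $1$. But its value at $x$ is $\E[H^*(T,x)\mid\mathcal F_{T-1}]$. The first Wiener chaos of this variable has the nonzero kernel $\beta(\rho_{T-r}\star\phi)(z-x)\mathbf 1_{r<T-1}$. This is a contradiction.\qed

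\subsection{General initial conditions: Proof of Theorem \ref{th:main}.}

\paragraph{Proof of \eqref{eq:all}.} By \eqref{eq:sol} and \eqref{eq:R},
\[
e^{h_\e(t,x)-\fh^-_\e(t,x)}-\rho_t\star u_0^\e(x)=\int\big(e^{R_\e(0,y;t,x)}-1\big)\rho_t(x-y)\,u_0^\e(\mathrm dy).
\]
Choose $\gamma'\in(\gamma,\frac1{2\tau})$. As a function of $(t,x)$, the kernel $\rho_t(x-y)$ has $C^1(Q)$ norm at most $Ce^{-\gamma'|y|^2}$. On the event \eqref{eq:global}, used with $D=\tau+|y|$,
\[
\|e^{R_\e(0,y;\cdot)}-1\|_{C^\alpha(Q)}\le C\eta\,e^{2\eta(\tau+|y|)^2}.
\]
For $\eta$ small, the integrand therefore has $C^\alpha(Q)$ norm at most $C\eta e^{-\gamma|y|^2}$.

Multiplying $u_0$ by a constant does not change the norm in \eqref{eq:all}, so we may assume that $u_0^\e(B(0,A))=1$. The integral above then has norm at most $CA\eta$. Moreover $\rho_t\star u_0^\e$ is bounded below on $Q$, and bounded in $C^1(Q)$, by constants that do not depend on $u_0^\e\in\mathcal C_A$. Taking logarithms, the supremum in \eqref{eq:all} is at most $C_A\eta$ on the event \eqref{eq:global}. This event does not depend on $u_0$.

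\paragraph{Proof of \eqref{eq:fixed}.} The variable $\int e^{-\gamma|y|^2}u_0^\e(\mathrm dy)$ has bounded mean. If $u_0(B(0,A_1))>0$, then $u_0^\e(B(0,A_1))^{-1}$ has bounded mean too, by \eqref{eq:mom}. So $\IP(u_0^\e\in\mathcal C_A)\to1$ as $A\to\infty$, uniformly in $\e$, and \eqref{eq:all} applies.

Let $u_0^c$ be the non-atomic part of $u_0$. The arguments of the logarithms in \eqref{eq:all} and \eqref{eq:fixed} differ by
\[
\int\rho_t(x-y)\big(e^{\fh^+_\e(0,y)}-1\big)u_0^c(\mathrm dy).
\]
This tends to $0$ in probability at each $(t,x)$, by Lemma \ref{lem:mom}(iii). Its $C^1(Q)$ norm has bounded mean, so it tends to $0$ in $C^\alpha(Q)$ in probability. The claim follows.\qed

\section{Proof of Theorem \ref{th:crit}.}\label{sec:crit}

Let $\mathsf G=\int_0^\infty\rho_{2t}\dd t$ be the Green function of $\Delta$. The operator $f\mapsto\mathsf G\star(Vf)$ is compact, symmetric and positivity improving on $L^2(V\mathrm dx)$. Hence there are $\beta_2>0$ and $g>0$ with
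\begin{equation}\label{eq:g}
g=\beta_2^2\,\mathsf G\star(Vg),\qquad\text{so that}\qquad\Delta g+\beta_2^2Vg=0 .
\end{equation}
The function $g$ is smooth with bounded derivatives, is bounded below on $B(0,1)$, and tends to $0$ at infinity. (The number $\beta_2$ is the threshold $\beta_{L^2}$, but we do not need this.)

We will use the usual description of size-biasing, which follows from the Cameron--Martin formula. Under $\sZ_{0,T}(\nu)\IP$, the noise has the law of $\xi+\beta\phi(B_t-\cdot)\mathbf 1_{0\le t\le T}$. Here $B$ is an independent Brownian motion with initial law $\nu$.

\subsection{Weak disorder at the second moment threshold.}\label{sec:L2}

\begin{prop}\label{prop:beta2}
Weak disorder holds for all $\beta\le\beta_2$.
\end{prop}

\begin{proof}
Let $Y=E_0\exp\{\beta_2^2\int_0^\infty V(W_t-B_t)\dd t\}$, where the average is over $W$ only and $B_0=0$. Under the size-biased law, the conditional mean of $\sZ_T$ given $B$ is at most $Y$. So $\E[\sZ_T;\sZ_T>u]\le E[1\wedge(Y/u)]$. If $Y<\infty$ almost surely, then $(\sZ_T)$ is uniformly integrable. We will show that $EY^{3/4}<\infty$.

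\paragraph{Step 1:} Expand the exponential:
\begin{equation}\label{eq:expand}
Y=\sum_{n\ge0}\int_{0<t_1<\dots<t_n}E_0\prod_{i=1}^n\beta_2^2V(W_{t_i}-B_{t_i})\dd t_1\cdots\mathrm dt_n .
\end{equation}
By \eqref{eq:g}, we can define a Markov chain of \emph{marks} $(t_i,x_i)$, started at $(0,0)$, which moves from $(t_i,x_i)$ to $(t_i+t,x)$ with density $\rho_{2t}(x-x_i)\beta_2^2V(x)g(x)/g(x_i)$. Call its law $\widehat P$, and call the intervals $(t_{i-1},t_i)$ \emph{gaps}. We have $|x_i|\le1$. Given the past, the length of the next gap has a density between $ct^{-d/2}$ and $Ct^{-d/2}$ on $[1,\infty)$.

The processes $X=W-B$ and $W+B$ are independent Brownian motions of variance $2$. Multiply the $n$-th term of \eqref{eq:expand} by a function $F(B)\ge0$ and average over $B$. The result is $\widehat E[F\,g(0)/g(x_n)]$, where, given the first $n$ marks, $X$ is a Brownian motion conditioned to pass through them.

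Under this conditioning, $\dot B$ is Gaussian with covariance $I-\frac12\Pi$ in each coordinate. Here $\Pi$ is the orthogonal projection of $L^2(\R_+)$ on the functions that are constant on each of the $n$ gaps and vanish after $t_n$. The mean $\mathsf m$ of $\dot B$ is $-\frac12$ times the derivative of the piecewise linear path through the marks, and it vanishes after $t_n$.

\paragraph{Step 2:} We choose $F$. Let $L$ be a large power of $2$. Let $\mathcal S$ be the set of powers of $2$ in $[L^{1/2},L^{3/4}]$, and $M=|\mathcal S|$. Let $J$ be a union of $|J|$ blocks of the form $[jL,(j+1)L)$. For $s\in\mathcal S$, let $P_s$ be the projection on the functions that vanish outside $J$ and are constant on dyadic intervals of length $s$. Put
\[
\mathsf A=M^{-1/2}\sum_{s\in\mathcal S}(s/L)^{1/2}P_s,\qquad F=\exp\{\langle\dot B,\mathsf A\dot B\rangle-d\tr\mathsf A\}.
\]
Then $\|\mathsf A\|\le CL^{-1/8}$. Since $\tr(P_sP_{s'})=|J|L/(s\vee s')$, we have $\tr\mathsf A^2\le C|J|$. The integral of $\mathsf m$ over any interval has norm at most $1$. Hence $\langle\mathsf m,P_s\mathsf m\rangle\le|J|L/s^2$, and so $\langle\mathsf m,\mathsf A\mathsf m\rangle\le C|J|$. The formula for the Laplace transform of a Gaussian quadratic form now gives, for $L$ large,
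\begin{equation}\label{eq:F}
EF^{-3}\le e^{C|J|},\qquad\widehat E[F\mid\text{first }n\text{ marks}]\le e^{C|J|-\tr(\mathsf A\Pi)} .
\end{equation}
A gap $\mathcal I\subset J$ with $|\mathcal I|\le s$ meets at most two dyadic intervals of length $s$. It therefore contributes at least $|\mathcal I|/(2s)$ to $\tr(P_s\Pi)$, and all other gaps contribute nonnegative amounts.

\paragraph{Step 3:} Let $\sigma_0=0$, and let $\sigma_{k+1}$ be the first mark time after $\sigma_k+L$. Put $j_k=\lfloor\sigma_k/L\rfloor$ and
\[
\Gamma_k=\frac1{2\sqrt M}\sum_{s\in\mathcal S}\frac1{\sqrt{sL}}\sum_{\substack{\text{gaps }\mathcal I\subset[\sigma_k,\sigma_k+L]\\|\mathcal I|\le s}}|\mathcal I| .
\]
We claim that, conditionally on the marks up to $\sigma_k$,
\begin{equation}\label{eq:block}
\widehat P(j_{k+1}-j_k=j)\le Cj^{-3/2},\qquad\widehat E\,e^{-\Gamma_k}\le\eta_L,
\end{equation}
where $\eta_L$ is deterministic and tends to $0$ as $L\to\infty$.

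For the first bound we may assume that $j\ge4$. A gap starting in $[\sigma_k,\sigma_k+L]$ ends in block $j_k+j$ with probability at most $Cj^{-d/2}L^{1-d/2}$. It ends after $\sigma_k+L$ with probability at least $cL^{1-d/2}$. Exactly one gap starting in this interval ends after it. Summing over the marks of the interval gives the bound.

For the second bound, consider the $n$ gaps that follow $\sigma_k$. Their total length exceeds $L$ with probability at most $L^{-1}\sum\widehat E[|\mathcal I|\wedge L]$.
\begin{itemize}
\item If $d=3$, take $n=\lfloor\kappa\sqrt L\rfloor$ with $\kappa$ small. This probability is at most $C\kappa$. The number of these gaps with length in $[s/2,s]$ dominates a binomial variable with parameters $n$ and $cs^{-1/2}$. With probability tending to one, it is at least $cns^{-1/2}/2$ for every $s\in\mathcal S$. If both events are favourable, then $\Gamma_k\ge c'\kappa\sqrt M$.
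\item If $d\ge4$, take $n=\lfloor L^{9/10}\rfloor$. The probability above tends to $0$. With probability tending to one, at least $cn$ of these gaps have length in $[1,2]$. Since $\sqrt{sL}\le L^{7/8}$, we then have $\Gamma_k\ge\sqrt M/2$.
\end{itemize}
Letting $L\to\infty$, and then $\kappa\to0$, proves \eqref{eq:block}.

\paragraph{Step 4:} For $K\ge0$ and $\mathbf j=(j_1,\dots,j_K)$, let $Y_{\mathbf j}$ be the part of \eqref{eq:expand} in which $t_n\in[\sigma_K,\sigma_K+L]$ and the indices of Step 3 equal $\mathbf j$. Let $J$ be the union of the blocks $j_k$ and $j_k+1$ for $k<K$. Then $|J|\le2K$, and Step 2 gives $\tr(\mathsf A\Pi)\ge\sum_{k<K}\Gamma_k$.

The sum over $n$ contributes the expected number of marks in $[\sigma_K,\sigma_K+L]$, which is at most a constant $C_L$. By \eqref{eq:F}, \eqref{eq:block} and the strong Markov property,
\[
E[FY_{\mathbf j}]\le C_L\,e^{CK}\prod_{k<K}\big(\eta_L\wedge C(j_{k+1}-j_k)^{-3/2}\big).
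\]
H\"older's inequality gives $EY_{\mathbf j}^{3/4}\le(E[FY_{\mathbf j}])^{3/4}(EF^{-3})^{1/4}$. By subadditivity of $y\mapsto y^{3/4}$,
\[
EY^{3/4}\le C_L\sum_{K\ge0}\Big(C\sum_{j\ge1}\big(\eta_L\wedge Cj^{-3/2}\big)^{3/4}\Big)^K,
\]
where $C$ does not depend on $L$. The inner sum tends to $0$ as $L\to\infty$, by dominated convergence. So the series converges for $L$ large.
\end{proof}

\subsection{Exponential decay outside weak disorder.}\label{sec:exp}

\begin{prop}\label{prop:exp}
If $\beta>\beta_2$ and $\sZ_\infty=0$ almost surely, then $\E\sqrt{\sZ_T}\le Ce^{-cT}$.
\end{prop}

\begin{proof}
We write $\sZ_t(\nu)=\sZ_{0,t}(\nu)$.

\paragraph{Step 1:} Let $\nu$ be a probability measure with $\sZ_t(\nu)\to0$, and let $\mu_t$ be the endpoint law at time $t$ of the polymer started from $\nu$. Put
\[
I_t=\beta^2\int(V\star\mu_t)\dd\mu_t,\qquad J_t=\int(g\star\mu_t)\dd\mu_t .
\]
Then $\log\sZ_t(\nu)=N_t-\frac12\langle N\rangle_t$, where $N$ is a martingale with $\langle N\rangle_t=\int_0^tI_r\dd r$. In particular $\langle N\rangle_\infty=\infty$. By It\^o's formula, the drift of $J$ is
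\[
\int\big((\Delta g+\beta^2Vg)\star\mu_t\big)\dd\mu_t-4\beta^2\int(g\star\mu_t)(V\star\mu_t)\dd\mu_t+3I_tJ_t .
\]
By \eqref{eq:g}, this is at least $(c_1-4\|g\star\mu_t\|_\infty)I_t$ for some $c_1>0$.

Since $g$ vanishes at infinity, there is $\delta>0$ such that $\|g\star\mu_t\|_\infty\le c_1/8$ whenever every unit ball has $\mu_t$-mass at most $\delta$. Let $\sigma$ be the first time at which some unit ball has mass at least $\delta$. As $J$ is bounded, optional stopping gives $\E\langle N\rangle_\sigma\le C$. Hence $\sigma<\infty$ almost surely, and $\sZ_\sigma(\nu)\ge c$ with probability at least $\frac12$. The constants do not depend on $\nu$.

\paragraph{Step 2:} Let $f$ be the uniform density on $B(0,1)$. The kernel $\sK(-1,0;0,\cdot)$ dominates a random multiple of $f$, so $\sZ_t(f)\to0$. This continuous martingale therefore reaches a level $u\ge1$ with probability $1/u$.

Apply Step 1 from that time on. With probability at least $1/(2u)$, there is a finite stopping time at which the solution started from $f$ gives mass at least $cu$ to some ball $B(x,1)$. We have $\inf_{|y|,|z|\le1}\sK(0,y;1,z)>0$ almost surely. So one unit of time later, with conditional probability at least $\frac12$, the solution dominates $c'uf(\cdot-x)$.

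Renaming $u$, we obtain $c_0\in(0,1)$ with the following property. For every $u\ge1$ there is $M=M(u)$ such that, with probability at least $c_0/u$, the solution dominates a translate of $uf$ at a stopping time not exceeding $M$. Repeat this $k$ times, using the strong Markov property. The event $\mathcal A_k=\{\sup_{t\le kM}\sZ_t(f)\ge u^k\}$ then has probability at least $(c_0/u)^k$. By optional stopping,
\begin{equation}\label{eq:Ak}
\IP(\mathcal A_k)\le u^{-k},\qquad\E[\sZ_{kM}(f);\mathcal A_k]\ge c_0^k .
\end{equation}

\paragraph{Step 3:} Take $u=(3/c_0)^{3d+3}$ and $k$ large. Put $n=\lceil(2/c_0)^k\rceil$, $t_i=i(kM+1)$ and $T=t_n$. Then $T\le(3/c_0)^k$, so $u^{-k}\le T^{-3d-3}$.

Let $\mathcal E$ be the event that the translate of $\mathcal A_k$ by $(t_i+1,z)$ occurs, for some $i<n$ and some $z\in\mathbb Z^d$ with $|z|\le2T$. A union bound gives $\IP(\mathcal E)\le CT^{-2d-2}$.

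Let $\nu$ be a probability measure on the unit cube, and consider the size-biased law $\sZ_T(\nu)\IP$. Condition on $B$ and on the noise up to time $t_i$, and let $z$ be the lattice point nearest to $B_{t_i}$. The density of $B_{t_i+1}$ is at least $cf(\cdot-z)$. By \eqref{eq:Ak}, the translate of $\mathcal A_k$ by $(t_i+1,z)$ has conditional probability at least $cc_0^k$. Therefore
\[
\E[\sZ_T(\nu);\mathcal E^c]\le(1-cc_0^k)^n+P\big(\textstyle\sup_{t\le T}|B_t|>T\big)\le e^{-c2^k}+Ce^{-T/C}\le T^{-2d-2}.
\]
By the Cauchy--Schwarz inequality,
\[
\E\sqrt{\sZ_T(\nu)}\le\IP(\mathcal E)^{1/2}+\E[\sZ_T(\nu);\mathcal E^c]^{1/2}\le CT^{-d-1}.
\]

Let $\sZ_T(\nu;z)$ be the contribution of the paths that end in the unit cube at $z\in\mathbb Z^d$. Use the last bound for $|z|\le T$, and Jensen's inequality for $|z|>T$. For $k$ large we get
\[
\sum_z\E\sqrt{\sZ_T(\nu;z)}\le\tfrac12,
\]
uniformly in $\nu$. Now decompose according to the cubes visited at times $T,2T,\dots$. Subadditivity of the square root and successive conditioning give $\E\sqrt{\sZ_{jT}}\le2^{-j}$. Since $\E\sqrt{\sZ_t}$ is nonincreasing in $t$, the proposition follows.
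\end{proof}

\subsection{End of the proof.}

By Proposition \ref{prop:beta2}, $\beta_c\ge\beta_2$. So Proposition \ref{prop:exp} applies to every $\beta>\beta_c$. For flat data, $e^{h_\e(t,x)}$ has the law of $\sZ_{t/\e^2}$, which proves the second assertion of Theorem \ref{th:crit}.

Suppose that weak disorder fails at $\beta_c$. Then $\beta_c>\beta_2$, by Proposition \ref{prop:beta2}. By Proposition \ref{prop:exp} and Jensen's inequality, $\E\log\sZ_T\le C-cT$ at $\beta_c$. Gaussian integration by parts gives $|\partial_\beta\E\log\sZ_T|\le\beta V(0)T$. Hence $\E\log\sZ_T\to-\infty$ for some $\beta<\beta_c$ as well. This contradicts Lemma \ref{lem:mom}(i), which holds for every $\beta<\beta_c$.\qed

\end{document}
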